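\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\DB}{\mathsf{DB}}
\newcommand{\Sch}[1]{\mathbb S^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
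\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}

\title{Strongly coupled phases and weighted Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hori and Knapp predicted that certain Pfaffian Calabi--Yau varieties in weighted projective spaces are derived equivalent to hybrid Landau--Ginzburg models. We prove this for symplectic models of every rank with non-negative charges. It follows from a general theorem comparing strongly coupled phases of non-abelian gauged linear sigma models, with any number of K\"ahler parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $q,s\geq 1$, and put $v=2q+2s+1$. Let $c_1,\dots,c_v$ be non-negative numbers, lying either all in $\Z$ or all in $\Z+\frac12$, at most one of which is zero. Take a skew-symmetric $v\times v$ matrix $A$ of polynomials on a weighted projective stack
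$$\PP=\PP(w_1,\dots,w_n),$$
with $A_{ij}$ homogeneous of degree $c_i+c_j$. It defines a \emph{weighted Pfaffian}
$$Z=\{\,p\in\PP:\ \rk A(p)\leq 2s\,\}.$$
We call $A$ \emph{transverse} if, as a map on $\C^n\setminus 0$, it is transverse to the locus of matrices of rank $2r$ for every $r\leq s$. In that case $Z$ is smooth wherever the rank equals $2s$, and it inherits a non-commutative resolution $\cA$ from the generic Pfaffian. The Calabi--Yau condition is
\begin{equation}\label{eq:CY}
\textstyle\sum_j w_j=2q\sum_i c_i .
\end{equation}

The same data define a Landau--Ginzburg model. Let $(Q,\omega)$ be a symplectic vector space of dimension $2q$, and consider the function
\begin{equation}\label{eq:W}
W=\sum_{i<j}A_{ij}(p)\,\omega(x_i,x_j),\qquad (x,p)\in Q^v\times\C^n .
\end{equation}
It is invariant under a group $G$, an extension of $\C^*$ by $\Sp(Q)$, under which $x_i$ has charge $c_i$ and $p_j$ has charge $-w_j$. Let $\cY_+$ be the quotient by $G$ of the open set where some $\omega(x_i,x_j)$ is non-zero. When $q=1$ this is a vector bundle over a weighted Grassmannian, and $(\cY_+,W)$ is called a \emph{hybrid model}. When $q>1$ it is an Artin stack, and the relevant category is a subcategory $\DB(\cY_+,W)$ of the category $D^b(\cY_+,W)$ of matrix factorizations.

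Hori and Knapp \cite{HK} argued that $Z$ and $(\cY_+,W)$ are two phases of one gauge theory, so that they should have the same category of B-branes. Our first goal is to prove this.

\begin{thm}\label{thm:main}
Suppose that $A$ is transverse and that \eqref{eq:CY} holds. Then there is an equivalence
$$D^b(Z,\cA)\;\cong\;\DB(\cY_+,W).$$
If $A$ has rank at least $2s$ at every point of $\PP$ then the left-hand side is $D^b(Z)$. If $q=1$ then the right-hand side is $D^b(\cY_+,W)$.
\end{thm}

In particular the Pfaffian Calabi--Yau threefolds of degrees $13$, $10$, $7$ and $5$, found by Tonoli \cite{Ton} and Kanazawa \cite{Kan}, are derived equivalent to their hybrid models (Corollary \ref{cor:threefolds}).

The case when $A$ is a matrix of linear forms on an ordinary projective space is known. For R\o dland's threefold \cite{Rod} it is the Pfaffian--Grassmannian equivalence of Borisov--C\u{a}ld\u{a}raru \cite{BC} and Kuznetsov \cite{Kuz}, which was reproved using matrix factorizations in \cite{ADS}. Rennemo and Segal \cite{RS} treat linear matrices of every odd size and every rank. Their paper is the closest to this one: we use their affine duality in Section \ref{sec:pfaffian}, and Section \ref{sec:phases} extends their window argument. As far as we know, no case with unequal charges $c_i$ has been proved before.

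\medskip

Our second goal is a general statement of which this is an instance. A gauged linear sigma model (GLSM) satisfying the Calabi--Yau condition is expected to have the same B-branes in every phase. This is known for abelian gauge groups \cite{HHP,Seg,HL,BFK}, and for quasi-symmetric representations in phases with finite stabilizers \cite{HLS}. The models above are of neither kind, and they have \emph{strongly coupled} phases, in which semistable points have positive-dimensional stabilizers. See \cite{EHKR} for recent physical work on brane transport in non-abelian models, and \cite{KRS} for a recent new pair of derived equivalent threefolds.

We consider the models obtained from an abelian GLSM by replacing its coordinates with non-abelian pieces, which we call \emph{cones}.

\begin{thm}[see Theorem \ref{thm:phases}]\label{thm:introphases}
Take a Calabi--Yau GLSM built from any number of cones and a torus of any rank, with any superpotential. Then the brane categories of all its phases are equivalent.
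\end{thm}

This applies to special orthogonal groups as well as symplectic ones, and to products of such groups. It does not cover every GLSM. Nor do we describe the orthogonal models of \cite{HK} geometrically. Section \ref{sec:limits} says exactly what is left open.

\subsubsection*{Conventions}
We work over $\C$. Every triangulated category is replaced by its idempotent completion, and `generate' allows direct summands. For a sheaf of algebras $\cA$ we write $D^b(Z,\cA)$ for the bounded derived category of coherent right $\cA$-modules. A representation and its associated vector bundle are denoted by the same letter.

\subsection{The brane categories}

Write $Y_{q,s}$ for the set of Young diagrams with at most $q$ rows and at most $s$ columns. Each $\delta\in Y_{q,s}$ labels an irreducible representation $\Sch{\delta}Q$ of $\Sp(Q)$. \v{S}penko and Van den Bergh \cite{SVdB} proved that the corresponding modules of covariants on $Q^v$ give a non-commutative crepant resolution of the ring of invariants. Following \cite{RS}, the \emph{brane category} $\DB$ of a phase is the category generated by those matrix factorizations whose underlying bundles involve only these representations. No restriction is put on the charge under $\C^*$.

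A cone abstracts this situation. It is a representation with non-negative charges, together with a set of irreducible representations whose covariants give a non-commutative crepant resolution. The precise conditions are in Definition \ref{def:cone}.

\subsection{The physical prediction}

The GLSM with group $G$ and superpotential \eqref{eq:W} has one Fayet--Iliopoulos parameter. At one end of its range the invariants $\omega(x_i,x_j)$ cannot all vanish, which gives the phase $\cY_+$. At the other end $p$ cannot vanish, which gives a phase $\cY_-$ that is a family of $\Sp(Q)$ gauge theories over $\PP$. The matrix $A(p)$ gives a mass to some of the fields $x_i$. According to \cite{HT,Hor}, a fibre has a supersymmetric vacuum only when at least $2q+1$ of these fields stay massless, that is, when $p$ lies in $Z$. Since B-branes should not depend on the parameter, one arrives at Theorem \ref{thm:main}. None of this reasoning is used in the proofs.

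\subsection{An outline of the proof}

A single coordinate $z$ on $\C$ has two properties that drive the abelian theory. Its local cohomology at the origin lies in a half-line of weights, and it has a Koszul complex. In Section \ref{sec:onecone} we show that every cone has both properties. The width of the `Koszul complex' is the Gorenstein parameter of the ring of invariants. Tensoring these complexes together lets us cross any wall, and this proves Theorem \ref{thm:introphases}.

It remains to identify the two phases of the symplectic model, which we do in Section \ref{sec:pfaffian}. For the universal skew matrix, the duality of \cite{RS} identifies the strongly coupled theory with the non-commutative resolution of the generic Pfaffian. We check that its kernel is equivariant for our grading, and prove that it remains an equivalence after the non-linear and generally non-flat base change along $A$.

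\section{Technical background}

\subsection{Matrix factorizations}

Let a reductive group $G$ act linearly on a vector space $Y$. An \emph{R-charge} is a commuting linear action of $\C^*$, such that $-1$ acts in the same way as some central element of $G$ of order at most two. Let $W$ be a $G$-invariant function of R-charge $2$. The open sets $Y'\subset Y$ that we use are all unions of non-vanishing loci of semi-invariant functions.

A \emph{curved sheaf} on $[Y'/G]$ is a $(G\times\C^*)$-equivariant coherent sheaf on $Y'$, with a $G$-invariant endomorphism $d$ of R-charge $1$ such that $d^2=W$. It is a \emph{matrix factorization} if the sheaf is locally free. The shift $[1]$ changes the R-charge by one. We write $D^b([Y'/G],W)$ for the derived category of curved sheaves; see \cite{ADS,BFK,EP}. We use two standard facts.

\begin{enumerate}
\item[(MF1)] Every object is a summand of a matrix factorization. If $E$ is a matrix factorization then morphisms from $E$ to $\cF$ are computed by the $G$-invariant \v{C}ech complex of $E^\vee\otimes\cF$, for a finite cover by invariant affine open sets.
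\item[(MF2)] If $Y'=Y_1\cup\dots\cup Y_n$, and $f_1,\dots,f_n$ are composable morphisms with $f_j$ vanishing on $Y_j$, then their composite vanishes on $Y'$.
\end{enumerate}

The second holds because $f_j$ lifts to cohomology supported on the complement of $Y_j$, so the composite lifts to cohomology with empty support.

\subsection{Perturbing resolutions}

We need a relative version of a familiar construction, see \cite[Lemma 3.6]{Seg}.

\begin{lem}\label{lem:perturb}
Let $\cB$ be a class of equivariant vector bundles on $Y$, closed under sums and shifts, and let $\cF$ be a curved sheaf on $[Y/G]$. Suppose that
\begin{equation}\label{eq:res}
0\to F_k\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\xrightarrow{\epsilon}\cF\to0
\end{equation}
is a complex of equivariant sheaves with each $F_i\in\cB$, and that $\Hom(B,-)$ makes it exact for every $B\in\cB$. Then $F=\bigoplus F_i[i]$ can be made into a matrix factorization in such a way that $\epsilon:F\to\cF$ is a morphism. This morphism is an isomorphism in the derived category of any open set on which \eqref{eq:res} is exact.
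\end{lem}

\begin{proof}
By hypothesis $\epsilon$ induces a quasi-isomorphism $\Hom(F_\bullet,F_\bullet)\to\Hom(F_\bullet,\cF)$, and the target vanishes in negative degrees. We look for a differential $D=\partial+d_1+d_2+\cdots$, where $d_j$ maps $F_i$ to $F_{i+j-1}$. Choose $d_1$ anticommuting with $\partial$, with $\epsilon d_1=d\epsilon$. Then $\epsilon(d_1^2-W)=0$, so $d_1^2-W$ is null-homotopic, and this supplies $d_2$. The obstruction to finding each later $d_j$ is a cycle of negative degree, hence a boundary. The process stops because the complex is bounded.

Now restrict to an open set where \eqref{eq:res} is exact, and put $F_{-1}=\cF$. The cone on $\epsilon$ is filtered by the curved subsheaves
$$F_{\geq i}+D(F_{\geq i})=F_{\geq i}\oplus\partial F_i .$$
The subquotients have the form $(F_i/\partial F_{i+1})\oplus\partial F_i$, and the component of $D$ from the first summand to the second is an isomorphism. So they are contractible.
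\end{proof}

\subsection{Cones}\label{sec:cones}

Let $G$ be a reductive group with a character $\theta$, and a central one-parameter subgroup $\Delta$ such that $\theta(\Delta(t))=t^m$ for some $m>0$. Put $H=\ker\theta$. A vector on which $\Delta$ acts by $t^k$ is said to have \emph{weight} $k/m$. Thus every irreducible representation $U$ has a weight $\wt U$, and its twist $U(n)=U\otimes\theta^n$ has weight $\wt U+n$.

Let $X$ be a representation of $G$. We write $\Hom(U,U')$ for the maps of vector bundles on $[X/G]$, and set
$$\Hom_H(U,U')=\big(U^\vee\otimes U'\otimes\cO(X)\big)^H=\bigoplus_{n\in\Z}\Hom(U,U'(n)).$$
The $n$th summand is the part of weight $-n$. This is a finitely generated graded module over $R=\Hom_H(\cO,\cO)$. Let $\fm=R_{>0}$, and let $X^{ss}\subset X$ be the complement of the zero locus of $\fm$.

\begin{defn}\label{def:cone}
A \emph{cone} consists of $(G,\theta,\Delta,X)$ as above, and a non-empty set $\cL$ of irreducible representations of $G$ which is a finite union of orbits under twisting by $\theta$. Let $T$ be the sum of one representative from each orbit, and let $\Lambda=\Hom_H(T,T)$. We require the following.
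\begin{enumerate}
\item[(C1)] The weights of $X$ are non-negative, $R_0=\C$, and $R\neq\C$.
\item[(C2)] Over some open subset of $\Spec R$ the map $X\to\Spec R$ is a principal $H$-bundle, and the complement of this bundle in $X$ has codimension at least two.
\item[(C3)] The canonical module of $R$ is $R(-a)$ for some $a>0$. The algebra $\Lambda$ has finite global dimension and is a maximal Cohen--Macaulay $R$-module.
\end{enumerate}
We call $a$ the \emph{index} of the cone.
\end{defn}

Replacing $\cL$ by its set of duals gives another cone, whose algebra is $\Lambda^{op}$.

\begin{eg}\label{eg:line}
The line $X=\C$, with $G=\C^*$ and $\cL$ the set of all characters, is a cone of index $1$.
\end{eg}

\begin{eg}\label{eg:sp}
Take $q,s,v$ and $c_i$ as in the introduction, and let $\varepsilon\in\{0,1\}$ be the common parity of the $2c_i$. Put
$$G=\big(\C^*\times\Sp(Q)\big)\big/\big\langle(-1,(-1)^\varepsilon)\big\rangle,\qquad\theta(t,h)=t^2,\qquad\Delta(t)=(t,1),$$
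so that $H=\Sp(Q)$. Let $(t,h)$ act on $X=Q^v$ by $x_i\mapsto t^{2c_i}hx_i$. Let $\cL$ consist of the irreducible representations whose restriction to $H$ is $\Sch{\delta}Q$ for some $\delta\in Y_{q,s}$.

The ring $R$ is generated by the functions $\omega(x_i,x_j)$ with $i<j$. These have degrees $c_i+c_j>0$, so (C1) holds. For (C2) we use the locus where the $x_i$ span $Q$, whose complement has codimension $v-2q+1$. It follows from (C2) that the canonical module of $R$ is generated by the volume form on $X$, so the index is
$$a=2q\textstyle\sum_ic_i .$$
The rest of (C3) is the theorem of \v{S}penko and Van den Bergh that $\Lambda$ is a non-commutative crepant resolution of $R$ \cite[\S6]{SVdB}.
\end{eg}

\begin{eg}\label{eg:so}
More generally, suppose that $H$ is connected and semisimple, that $X$ is self-dual under $H$, and that (C1) and (C2) hold. Let $\Sigma$ be the Minkowski sum of the segments $[0,\beta]$, where $\beta$ runs over the weights of a maximal torus of $H$ on $X$. Let $\rho$ be half the sum of the positive roots. Suppose that no dominant weight $\chi$ has $\chi+\rho$ on the boundary of $\frac12\Sigma$, and that some have $\chi+\rho$ in the interior. Then the latter weights give a non-commutative crepant resolution \cite[\S1.6]{SVdB}, and hence a cone. This applies to $\SO(k)$ acting on $N$ vectors of positive integer weights, when $N>k\geq3$ and $N-k$ is odd.
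\end{eg}

\section{The equivalence of phases}\label{sec:phases}

\subsection{The statement}

Take $r$ cones, with groups $G_i$, spaces $X_i$, sets $\cL_i$ and indices $a_i$. Take a torus $K$, and characters $\beta_1,\dots,\beta_r$ spanning its real character space. The group
$$G=\{(k,g_1,\dots,g_r)\in K\times\textstyle\prod G_i:\ \theta_i(g_i)=\beta_i(k)\text{ for all }i\}$$
is an extension of $K$ by $H=\prod H_i$, and it acts on $Y=\prod X_i$. Fix an R-charge which acts on each $X_i$ commuting with $G_i$, and fix a superpotential $W$.

Let $\cL$ be the set of representations $\kappa\otimes U_1\otimes\dots\otimes U_r$ of $G$, where $\kappa$ is a character of $K$ and $U_i\in\cL_i$. An \emph{$\cL$-bundle} is a finite sum of shifts of members of $\cL$. An \emph{$\cL$-factorization} is a matrix factorization on an $\cL$-bundle.

The semi-invariants for the characters of $K$ form the ring $\bigotimes R_i$. So the semistable locus for a real character $\chi$ of $K$ is
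$$Y_\chi=\big\{x\in Y:\ \chi\text{ is a non-negative combination of those }\beta_i\text{ with }x_i\in X_i^{ss}\big\}.$$
We put $\cY_\chi=[Y_\chi/G]$, and let
$$\DB(\cY_\chi,W)\subset D^b(\cY_\chi,W)$$
be the subcategory generated by the restrictions of $\cL$-factorizations on $Y$. The hyperplanes spanned by subsets of the $\beta_i$ cut the character space into chambers. The set $Y_\chi$ is constant on each chamber, and we call the corresponding stack a \emph{phase}.

\begin{thm}\label{thm:phases}
Let $\cY_+$ and $\cY_-$ be the phases of two adjacent chambers. Let $\lambda$ be a cocharacter of $K$ which vanishes on their common wall and is positive on the first chamber. If
$$\textstyle\sum_ia_i\langle\lambda,\beta_i\rangle\geq0$$
then there is a fully faithful functor $\DB(\cY_-,W)\to\DB(\cY_+,W)$, and it is an equivalence when equality holds. In particular, if the Calabi--Yau condition $\sum a_i\beta_i=0$ holds then all phases have equivalent brane categories.
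\end{thm}

When every cone is a line we recover the abelian theorem.

\subsection{A single cone}\label{sec:onecone}

In this subsection we use the notation of Section \ref{sec:cones}, and put $e=\dim R$.

\begin{lem}\label{lem:weights}
Let $U,U'\in\cL$, and let $M=\Hom_H(U,U')$.
\begin{enumerate}
\item The weights of $M$ are at most $\wt U'-\wt U$.
\item We have $H^j_\fm(M)=0$ for $j\neq e$. There is an isomorphism
$$H^e_\fm(M)_0\cong\Hom(U'(a),U)^\vee,$$
natural with respect to maps of bundles.
\item The weights of $H^e_\fm(M)$ are at least $\wt U'-\wt U+a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because functions on $X$ have non-positive weights. By (C2) the trace pairing identifies $\Hom_R(M,R)$ with $\Hom_H(U',U)$, since both consist of the sections of the same vector bundle over the open set appearing there. By (C3) the module $M$ is maximal Cohen--Macaulay, so (2) is graded local duality. Finally, $\Hom(U'(a),U)$ vanishes unless $\wt U'+a\leq\wt U$. Applying this to all twists of $U'$ gives (3).
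\end{proof}

Here is the replacement for the Koszul complex.

\begin{lem}\label{lem:koszul}
For each $U\in\cL$ there is a bounded complex
$$C(U)=\big[\cdots\to C_2\to C_1\to C_0=U\big]$$
of sums of bundles from $\cL$, with the following properties.
\begin{enumerate}
\item For $j>0$, the summands of $C_j$ have weights in $[\wt U-a,\ \wt U)$.
\item For each $U'\in\cL$, the homology of $\Hom_H(U',C(U))$ is concentrated in weight $\wt U-\wt U'$.
\item The complex is exact on $X^{ss}$.
\end{enumerate}
It can be chosen equivariant for any given R-charge.
\end{lem}

\begin{proof}
We view graded right $\Lambda$-modules as contravariant functors on the category whose objects are the bundles in $\cL$. The morphism spaces of this category are finite-dimensional, because $R_0=\C$. The maps vanishing at the origin of $X$ form its radical. So finitely generated modules have minimal resolutions by sums of the projectives $P_U=\Hom(-,U)$, with differentials vanishing at the origin. These resolutions are finite by (C3), and they respect any extra grading.

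Maps of bundles cannot lower the weight. Hence the values of $P_U$ on bundles of weight less than $\wt U$ form a submodule. Let $N$ be the quotient by this submodule. It has finite length, and is non-zero only on bundles of weight exactly $\wt U$. We define $C(U)$ to be the complex of bundles representing the minimal resolution of $N$. Property (2) is immediate, and so is the upper bound in (1).

If we invert a homogeneous element $f\in\fm$ then the resolution becomes a bounded exact complex of projective modules, so it is contractible. The homotopy consists of maps of bundles on $\{f\neq0\}$. This proves (3).

For the lower bound, let $w$ be the smallest weight that occurs in $C(U)$, and let $C_j$ be the last term in which it occurs. Choose a summand $U'\subset C_j$ of weight $w$, with projection $\phi:C_j\to U'$. The composite $C_{j+1}\to U'$ vanishes for weight reasons. Also $\phi$ does not factor through the differential $C_j\to C_{j-1}$, because $\phi$ is non-zero at the origin. Therefore $\Ext^j(N,P_{U'})\neq0$.

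Since $N$ has finite length, we may compute this group by replacing $P_{U'}$ with its derived local cohomology at $\fm$. By Lemma \ref{lem:weights}(2), that is the injective module $\Hom(U'(a),-)^\vee$ placed in degree $e$. So $j=e$, and
$$\Ext^e(N,P_{U'})=N\big(U'(a)\big)^\vee .$$
As this is non-zero, we must have $w+a=\wt U$.
\end{proof}

\subsection{Windows}

We return to the situation of Theorem \ref{thm:phases}. Put $\ell_i=\langle\lambda,\beta_i\rangle$, and divide the indices into sets $I_+$, $I_0$ and $I_-$ according to the sign of $\ell_i$. Put
$$\eta_\pm=\sum_{i\in I_\pm}a_i|\ell_i| .$$
Let $\chi_0$ be a general point of the wall, let $Y_0$ be its semistable locus, and let $\cY_0=[Y_0/G]$. The semistable loci $Y_\pm$ of our two phases are contained in $Y_0$.

\begin{lem}\label{lem:stratum}
We have
$$Y_0\setminus Y_+=\prod_{i\in I_+}(X_i\setminus X_i^{ss})\times\prod_{i\in I_-}X_i\times\Omega$$
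for some open set $\Omega\subset\prod_{i\in I_0}X_i$. At every point of $Y_+$ there is an $i\in I_+$ with $x_i\in X_i^{ss}$.
\end{lem}

\begin{proof}
The second claim holds because $\lambda$ is positive on the chamber. Now take $x\in Y_0$. By Carath\'eodory's theorem, $\chi_0$ is a positive combination of some linearly independent $\beta_i$ with $x_i\in X_i^{ss}$. Since $\chi_0$ is general, these span either the whole space or the hyperplane $\lambda^\perp$. In the first case $x\in Y_+$. In the second case $x\in Y_+$ if and only if $x_i\in X_i^{ss}$ for some $i\in I_+$. So we can take $\Omega$ to be the $\chi_0$-semistable locus in $\prod_{i\in I_0}X_i$.
\end{proof}

We lift $\lambda$ to the rational central cocharacter
$$(\lambda,\ \ell_1\Delta_1/m_1,\ \dots,\ \ell_r\Delta_r/m_r)$$
of $G$, and write $\wt_\lambda$ for weights with respect to it. Thus
$$\wt_\lambda(\kappa\otimes U_1\otimes\dots\otimes U_r)=\langle\lambda,\kappa\rangle+\textstyle\sum_i\ell_i\wt U_i .$$
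These numbers lie in a discrete subgroup of $\mathbb Q$. To avoid worrying about endpoints we use open intervals with irrational ends. For such an interval $J$, the \emph{window}
$$\cG_J\subset D^b(\cY_0,W)$$
is the subcategory generated by the $\cL$-factorizations all of whose summands have $\wt_\lambda\in J$.

\begin{prop}\label{prop:ff}
If $J$ has length at most $\eta_+$ then the restriction functor $\cG_J\to\DB(\cY_+,W)$ is fully faithful.
\end{prop}

\begin{proof}
Take $U,U'\in\cL$ with weights in $J$. By (MF1) it is enough to show that the local cohomology of $U^\vee\otimes U'$ along $Y_0\setminus Y_+$ has no $G$-invariants. By Lemma \ref{lem:stratum}, excision and the K\"unneth formula, its $H$-invariants are
$$\kappa^{-1}\kappa'\otimes\bigotimes_{i\in I_+}H^\bullet_{\fm_i}\big(\Hom_{H_i}(U_i,U_i')\big)\otimes\bigotimes_{i\in I_-}\Hom_{H_i}(U_i,U'_i)\otimes M_\Omega .$$
Here $M_\Omega$ comes from cohomology on $\Omega$, and it does not contribute to $\wt_\lambda$. Apply Lemma \ref{lem:weights}(3) for $i\in I_+$, and Lemma \ref{lem:weights}(1) for $i\in I_-$, where $\ell_i$ is negative. We find that every weight of this space is at least
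$$\wt_\lambda U'-\wt_\lambda U+\eta_+>0 .$$
So there are no invariants.
\end{proof}

\begin{prop}\label{prop:es}
If $J$ has length $\eta_+$ then the restriction functor $\cG_J\to\DB(\cY_+,W)$ is an equivalence.
\end{prop}

\begin{proof}
If $I_+$ is empty then both categories are zero, so assume that it is not. Write $J=(u-\eta_+,u)$, and let $\cB$ be the class of $\cL$-bundles with weights below $u$. Say that a bounded complex of $\cL$-bundles is \emph{negligible} if it is exact on $Y_+$, and becomes exact after applying $\Hom(B,-)$ for any $B\in\cB$.

Suppose that $U=\kappa\otimes\bigotimes U_i$ has $\wt_\lambda U>u$, and form the complex
$$C=\kappa\otimes\bigotimes_{i\in I_+}C(U_i)\otimes\bigotimes_{i\notin I_+}U_i .$$
Its last term is $U$, and its other terms have weights in $[\wt_\lambda U-\eta_+,\ \wt_\lambda U)$. It is exact on $Y_+$ by Lemmas \ref{lem:koszul}(3) and \ref{lem:stratum}. For any $U'\in\cL$, Lemmas \ref{lem:koszul}(2) and \ref{lem:weights}(1) show that the homology of $\Hom_H(U',C)$ has weights at least $\wt_\lambda U-\wt_\lambda U'$. If $U'\in\cB$ this number is positive. So $C$ is negligible.

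Now call a complex \emph{good} if it receives a chain map with negligible cone from a finite complex $\cdots\to F_1\to F_0$ of $\cL$-bundles with weights in $J$. Every map from such an $F_\bullet$ to a negligible complex is null-homotopic. It follows that good complexes are closed under extensions, and they are clearly closed under $[1]$. We claim that every $U\in\cL$ of weight greater than $u-\eta_+$ is good. This is obvious if its weight lies in $J$. Otherwise the terms $C_1,C_2,\dots$ of the complex above are good, by induction on the weight. Hence $[\cdots\to C_2\to C_1]$ is good, and it maps to $U$ with negligible cone.

Let $E$ be an $\cL$-factorization. Resolve its summands of weight greater than $u$ in this way, leave the other summands alone, and apply Lemma \ref{lem:perturb}. We get an $\cL$-factorization $E'$ which is isomorphic to $E$ on $\cY_+$. Each summand of $E'$ either has weight in $J$, or is a summand of $E$ of weight less than $u$.

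Finally we run the same argument on the dual factorization $(E')^\vee$ of $-W$, using the dual cones and the interval $-J$. All the weights of $(E')^\vee$ are greater than $-u$, so all the weights of the result lie in $-J$. Dualizing back gives an object of $\cG_J$ which is isomorphic to $E$ on $\cY_+$. Together with Proposition \ref{prop:ff} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
The hypothesis says that $\eta_+\geq\eta_-$. Choose intervals $J_-\subset J_+$ of lengths $\eta_-$ and $\eta_+$. Applying Proposition \ref{prop:es} to $-\lambda$ and to $\lambda$ gives
$$\DB(\cY_-,W)\cong\cG_{J_-}\subset\cG_{J_+}\cong\DB(\cY_+,W).$$
If $\eta_+=\eta_-$ then the inclusion is an equality. Any two chambers are joined by a chain of adjacent ones, which gives the last statement.
\end{proof}

\section{The symplectic models}\label{sec:pfaffian}

\subsection{The two phases}

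Take the cone $X=Q^v$ of Example \ref{eg:sp} and $n$ copies of the line, whose product we call $P$. Take $K=\C^*$, with $\beta=1$ for $X$ and $\beta=-w_j$ for the $j$th line. The resulting group is the group $G$ of Example \ref{eg:sp}. We give the coordinates on $X$ R-charge $1$ and the coordinates on $P$ R-charge $0$, and use the superpotential \eqref{eq:W}. The two phases are
$$\cY_+=[X^{ss}\times P\,/\,G]\qquad\text{and}\qquad\cY_-=[X\times(P\setminus0)\,/\,G].$$
When \eqref{eq:CY} holds, Theorem \ref{thm:phases} gives
\begin{equation}\label{eq:twophases}
\DB(\cY_-,W)\cong\DB(\cY_+,W)
\end{equation}
for every matrix $A$. Most of this section is spent on the left-hand side.

\subsection{The kernel}

Let $V=\C^v$. We identify $X$ with $\Hom(V,Q)$, and view $A$ as a map $P\to\wedge^2V$. Then $W$ is pulled back from the function
$$W_{\mathrm{un}}(x,b)=\omega\big(\wedge^2x\,(b)\big)$$
on $X\times\wedge^2V$. Let $\DB_{\mathrm{un}}$ be the subcategory of $D^b([X\times\wedge^2V/\Sp(Q)],W_{\mathrm{un}})$ generated by the matrix factorizations built from the bundles $\Sch\delta Q$ with $\delta\in Y_{q,s}$.

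Let $S$ be a symplectic vector space of dimension $2s$, with Poisson bivector $b_S$. Sending $y$ to $\wedge^2y\,(b_S)$ identifies the affine quotient of $\Hom(S,V)$ by $\Sp(S)$ with the locus of bivectors of rank at most $2s$. On $\Hom(S,V)$ consider the bundle and the algebra
$$T'=\bigoplus_{\gamma\in Y_{s,q}}\Sch\gamma S,\qquad\Lambda'=\Hom_{\Sp(S)}(T',T').$$
This algebra is finite over $\cO(\wedge^2V)$ and is $\GL(V)$-equivariant. It has finite global dimension, by the theorem quoted in Example \ref{eg:sp}. Let
$$\psi:\Hom(S,V)\times X\to\Hom(S,Q)$$
be composition. For $\gamma\in Y_{s,q}$, let $\gamma'\in Y_{q,s}$ be the transpose of the complement of $\gamma$ in the $s\times q$ rectangle. We use the following result.

\begin{thm}[{Rennemo--Segal \cite[\S\S3.1, 3.3]{RS}}]\label{thm:RS}
The quadratic form $z\mapsto\omega(\wedge^2z\,(b_S))$ on $\Hom(S,Q)$ has an $\Sp(S)\times\Sp(Q)$-equivariant matrix factorization $\cK$, with underlying bundle
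$$\bigoplus_{\gamma\in Y_{s,q}}\Sch\gamma S\otimes\Sch{\gamma'}Q,$$
with the following property. If $\cE=(T'\otimes\psi^*\cK)^{\Sp(S)}$, then
$$-\otimes_{\Lambda'}\cE\,:\ D^b(\Lambda')\longrightarrow\DB_{\mathrm{un}}$$
is an equivalence.
\end{thm}

In their notation this is the case $L=0$ of the duality for symplectic groups. The object $\cE$ is a curved sheaf on $X\times\wedge^2V$ with a left action of $\Lambda'$. Its underlying module is
\begin{equation}\label{eq:E}
\bigoplus_\gamma\Lambda'e_\gamma\otimes\Sch{\gamma'}Q\otimes\cO(X),
\end{equation}
where the $e_\gamma$ are the idempotents given by the summands of $T'$.

We need to make $\cE$ equivariant for $G$. Let $t\in\C^*$ act on the $i$th basis vector of $V$ by $t^{-2c_i}$. This induces the given action on $X$, it leaves $\psi$ invariant, and it makes $A$ equivariant. Let $t$ act on the summand $\Sch\gamma S$ of $T'$ by $t^{\varepsilon|\gamma|}$, and on $\cK$ by $t^{\varepsilon qs}$. Since $|\gamma|+|\gamma'|=qs$, the element
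$$\big(-1,(-1)^\varepsilon,(-1)^\varepsilon\big)\in\C^*\times\Sp(S)\times\Sp(Q)$$
acts trivially on all of these. So $\Lambda'$ becomes a graded algebra, and $\cE$ becomes $G$-equivariant.

Each $\Lambda'e_\gamma$ has a finite graded free resolution over $\cO(\wedge^2V)$. So Lemma \ref{lem:perturb} gives a $G$-equivariant matrix factorization $\cE^\flat$, built from the allowed representations, with a map $\cE^\flat\to\cE$ which is an isomorphism in the derived category. We put
$$E=A^*\cE^\flat .$$
This is an $\cL$-factorization of $W$ on $X\times P$.

\subsection{Base change}

From now on $A$ is transverse. We define $\cA$ to be the sheaf of algebras on $\PP$ given by the graded algebra $A^*\Lambda'$. It is supported on $Z$.

\begin{lem}\label{lem:transverse}
Over $P\setminus0$ the module $\Lambda'$ has no higher derived pull-backs along $A$, and $A^*\Lambda'$ has finite global dimension on affine open sets. If $A$ has rank at least $2s$ on $P\setminus 0$ then $D^b(Z,\cA)\cong D^b(Z)$.
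\end{lem}

\begin{proof}
Transversality says that the map
$$\GL(V)\times(P\setminus0)\to\wedge^2V,\qquad(g,p)\mapsto g\cdot A(p)$$
is smooth over the support of $\Lambda'$. So the first two claims hold for this map. By equivariance, the derived pull-back of $\Lambda'$ along it is the same as the derived pull-back along $A$ followed by the projection to $P\setminus 0$. The projection is faithfully flat, so the claims hold for $A$.

Over the bivectors of rank $2s$ the space $\Hom(S,V)$ is a principal $\Sp(S)$-bundle. There $\Lambda'$ is the endomorphism algebra of a vector bundle, and the idempotent for the empty diagram gives a graded Morita equivalence with the structure sheaf.
\end{proof}

By \eqref{eq:E} the sheaf $A^*\cE$ is flat over $\cA$, so we have a functor
$$\Phi=-\otimes_\cA A^*\cE\,:\ D^b(Z,\cA)\longrightarrow D^b(\cY_-,W).$$
The resolution used to build $\cE^\flat$ stays exact when pulled back to $\cY_-$, by Lemma \ref{lem:transverse}. So $\Phi(\cA)\cong E$ on $\cY_-$, by the second half of the proof of Lemma \ref{lem:perturb}. The twists of $\cA$ generate $D^b(Z,\cA)$, because $\cO_\PP(1)$ is ample and the homological dimension is finite. Hence $\Phi$ lands in $\DB(\cY_-,W)$.

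\begin{prop}\label{prop:Phiff}
The functor $\Phi$ is fully faithful.
\end{prop}

\begin{proof}
By Theorem \ref{thm:RS}, the action of $\Lambda'$ on $\cE$ gives a quasi-isomorphism
$$\Lambda'\longrightarrow\Hom_{\Sp(Q)}(\cE^\flat,\cE)$$
of complexes of graded $\cO(\wedge^2V)$-modules. By \eqref{eq:E}, every term of its cone is a sum of summands of $\Lambda'$. These have no higher derived pull-backs to $P\setminus0$, and $A$ has finite Tor-dimension. So the map is still a quasi-isomorphism after pulling back to $P\setminus0$. Taking \v{C}ech cohomology on $\PP$ shows that $\Phi$ is fully faithful on the twists and shifts of $\cA$, and these generate.
\end{proof}

\subsection{Generation}

Let $P_j\subset P$ be the affine open set where $p_j\neq0$. If $F$ is an $\cL$-factorization on $X\times P$, or just on $X\times P_j$, we put
$$\cH(F)=H^\bullet\Hom_{\Sp(Q)}(E,F).$$
The complex on the right is graded by R-charge, and in each degree it is a finite free module over $\cO(P)$, respectively $\cO(P_j)$. By the proof of Proposition \ref{prop:Phiff} we have $\cH(E)=A^*\Lambda'$ over $P\setminus0$, concentrated in degree zero. So there $\cH(F)$ is a right $\cA$-module.

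\begin{lem}\label{lem:detect}
On $P_j$ the total module $\cH(F)$ is coherent. If it vanishes, then $F$ is contractible on $X\times P_j$.
\end{lem}

\begin{proof}
Fix a point $p\in P_j$. Let $F_p$ be the restriction of $F$ to $X\times\{p\}$, and let $\iota$ embed $X$ in $X\times\wedge^2V$ as the fibre over $A(p)$. Applying Lemma \ref{lem:perturb} to a Koszul resolution shows that $\iota_*F_p$ lies in $\DB_{\mathrm{un}}$. The fibre of our complex at $p$ is
\begin{equation}\label{eq:fibre}
\Hom_{\Sp(Q)}(E,F)|_p=\Hom_{\Sp(Q)}(\cE^\flat,\iota_*F_p).
\end{equation}
By Theorem \ref{thm:RS} this has bounded cohomology, and it is acyclic only if $\iota_*F_p\cong0$.

A complex of finite free modules over a local ring is exact in any degree in which its fibre is exact. So the localization of $\cH(F)$ at $p$ is bounded. Now $\cH(F)$ is finitely generated over $R\otimes\cO(P_j)$, and the generators of $R$ have R-charge $2$. Hence a power of $\fm$ kills $\cH(F)$ in a neighbourhood of $p$. This proves that $\cH(F)$ is coherent.

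Suppose that $\cH(F)=0$. Since $P_j$ is smooth, \eqref{eq:fibre} is acyclic for every $p$, so $\iota_*F_p\cong0$. Taking the derived restriction to $x=0$, we see that $F$ has acyclic fibre at every point $(0,p)$. So the restriction of $F$ to $\{0\}\times P_j$ is a bounded exact complex of vector bundles on an affine variety, and it has an equivariant contracting homotopy $h$. Extend $h$ to be constant along $X$. Then $dh+hd=1+\nu$, where $\nu$ has R-charge zero and vanishes at $x=0$. Such a $\nu$ is strictly triangular with respect to the R-charges of the generators of $F$, so it is nilpotent. Thus $F$ has a null-homotopic automorphism, and is contractible.
\end{proof}

\begin{prop}\label{prop:pfaffian}
The functor $\Phi:D^b(Z,\cA)\to\DB(\cY_-,W)$ is an equivalence.
\end{prop}

\begin{proof}
Let $F=F^0$ be an $\cL$-factorization on $X\times P$. We must show that, on $\cY_-$, it lies in the category generated by the twists of $E$. By Lemma \ref{lem:detect} we can inductively choose exact triangles of $\cL$-factorizations
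$$F^{k+1}\longrightarrow E^k\longrightarrow F^k\xrightarrow{\ f_k\ }F^{k+1}[1],$$
where $E^k$ is a finite sum of twists and shifts of $E$, and $\cH(E^k)\to\cH(F^k)$ is surjective over $P\setminus0$. Then $\cH(F^k)$ is a $k$th syzygy of $\cH(F)$. By Lemma \ref{lem:transverse} there is a $k_0$ such that it is projective on every $P_j$, for all $k\geq k_0$.

We claim that for such $k$ the map $f_k$ vanishes on $X\times P_j$. Over this open set, maps out of $E^k$ are the same as graded maps out of the free module $\cH(E^k)$. A splitting of $\cH(E^k)\to\cH(F^k)$ therefore gives an idempotent $\pi$ on $E^k$, whose image maps to $F^k$ by a morphism inducing an isomorphism on $\cH$. Let $C$ be the cone on this morphism. Then $C\oplus C[1]$ is an $\cL$-factorization, since it is the cone on a map from $\operatorname{Cone}(1-\pi)$ to $F^k\oplus F^k[1]$. By Lemma \ref{lem:detect} we get $C=0$. So $E^k\to F^k$ splits on $X\times P_j$, which proves the claim.

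By (MF2), the composite $F\to F^{N}[N]$ vanishes on $\cY_-$ when $N=k_0+n$. So $F$ is a summand of the shifted cone on this composite, and that cone is built from $E^0,\dots,E^{N-1}$.
\end{proof}

\subsection{The hybrid phase}

\begin{prop}\label{prop:hybrid}
If $q=1$ then $\DB(\cY_+,W)=D^b(\cY_+,W)$.
\end{prop}

\begin{proof}
Here $X^{ss}$ is the locus where the $x_i$ span $Q$. It is a principal $\Sp(Q)$-bundle over $\Spec R\setminus\{\fm\}$, and its complement has codimension $v-1$. So any matrix factorization on $\cY_+$ pushes forward to a coherent curved sheaf $\cF$ on $X\times P$.

The module $\Hom_H(T,\cF)$ is finitely generated over $\Lambda\otimes\cO(P)$, which has finite global dimension. It is graded by both weight and R-charge, and a suitable combination of these is positive on all the coordinates of $X\times P$. So it has a finite minimal resolution, which is represented by a complex of $\cL$-bundles mapping to $\cF$. This complex is a resolution of $\cF$ on $X^{ss}\times P$, because there exactness can be checked after taking $\Sp(Q)$-invariants, and $\cL$ contains the trivial representation. Now apply Lemma \ref{lem:perturb} and (MF1).
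\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence is the composite of Proposition \ref{prop:pfaffian} with \eqref{eq:twophases}. The remaining statements are Lemma \ref{lem:transverse} and Proposition \ref{prop:hybrid}.
\end{proof}

Without the condition \eqref{eq:CY}, the same proof shows that $D^b(Z,\cA)$ embeds in $\DB(\cY_+,W)$ if $\sum w_j\leq2q\sum c_i$, and that there is an embedding in the other direction if the inequality is reversed.

\begin{cor}\label{cor:threefolds}
Let $q=s=1$, and let $A$ be a general matrix of one of the following types.
$$\begin{array}{c|c|c}
\deg Z&\PP&(c_1,\dots,c_5)\\ \hline
13&\PP^6&(\frac32,\frac12,\frac12,\frac12,\frac12)\\[2pt]
10&\PP(1^6,2)&(1,1,1,1,0)\\[2pt]
7&\PP(1^5,2^2)&(\frac32,\frac32,\frac12,\frac12,\frac12)\\[2pt]
5&\PP(1^4,2^3)&(1,1,1,1,1)
\end{array}$$
Then $Z$ is a smooth Calabi--Yau threefold, and $D^b(Z)\cong D^b(\cY_+,W)$.
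\end{cor}

\begin{proof}
These are the threefolds of \cite{Ton,Kan}, and \eqref{eq:CY} holds in each row. We check the other hypotheses of Theorem \ref{thm:main}. At a point $p$ where some coordinate of weight one is non-zero, $A(p)$ takes every value in $\wedge^2V$ as $A$ varies. So on this open set a general $A$ is transverse to every rank locus. It also avoids the origin, which has codimension $10$.

On the remaining locus only the entries of degree two survive. In the second row they form a general skew $4\times4$ block. In the third they form a general pencil of $2\times3$ blocks, all of rank two. In the fourth they form a general net of bivectors, which misses the rank two locus because that has codimension three. So in each case $A$ has rank four there, and $Z$ does not meet this locus.
\end{proof}

\section{The cases that remain}\label{sec:limits}

We finish by recording the limits of these results.

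First, within each cone the charges must all have the same sign, or be zero. This is used in Lemma \ref{lem:weights}(1), and again in Lemma \ref{lem:koszul}, where it ensures that the bundles of lower weight define a submodule. If some $c_i$ is negative then we have no substitute for the complexes $C(U)$, and we do not know whether Theorem \ref{thm:main} holds.

Second, Theorem \ref{thm:phases} needs a crepant resolution by modules of covariants, which is why $v$ is odd. When $v$ is even, and likewise for $\SO(k)$ with $N-k$ even, there are weights on the boundary of the polytope in Example \ref{eg:so}, so that criterion does not apply.

Third, Hori and Knapp also construct models with orthogonal gauge groups. For the special orthogonal models of Example \ref{eg:so}, Theorem \ref{thm:phases} proves that the two phases have equivalent brane categories. We have not proved an analogue of Proposition \ref{prop:pfaffian} for them, so we do not identify either category with the derived category of a symmetric determinantal variety or of its double cover.

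\end{document}
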